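# Artin algebras of finite uniserial type: a deletion criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Artin algebras with only finitely many uniserial modules are characterized. A split algebra over an infinite field has this property precisely when its quiver has no double arrows and, whenever one composition series of a uniserial module arises from another by deletion of a segment, the shorter is a prefix or a suffix of the longer. For arbitrary Artin algebras, a weighted form of this condition is combined with a rank condition, which cannot be omitted. The sets of composition series that occur are determined, and the number of uniserial modules is bounded.

## 1. Introduction and setting

The aim of this paper is to determine the Artin algebras of *finite uniserial type*, those with only finitely many uniserial modules up to isomorphism. The question is due to Auslander (see [7, Section 5]) and is listed among the open problems of [1, p. 411].

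For algebras $\Lambda=K\Gamma/I$ over an infinite field, Huisgen-Zimmermann [6] found a necessary condition (N). She also gave a necessary condition (Nec, $p$) and a sufficient condition (Suf, $p$) on the varieties $V_p$ of uniserial modules with mast $p$ [6, Theorems 5.4 and 5.7]. These two do not coincide, and the remaining cases are decided there by systems of equations. For monomial algebras she obtained an exact combinatorial criterion [6, Theorem 6.3]. Bongartz [2] proved her conjecture that, in finite uniserial type, a uniserial module is determined by its sequence of composition factors, and he characterized finite uniserial type by induction on the Loewy length. (For the contents of [2] we rely on the account in [3].) Over algebraically closed fields, Bongartz and Huisgen-Zimmermann [3] added a geometric characterization, and showed that in finite uniserial type the nonempty $V_p$ are affine spaces.

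We show that no information on the varieties $V_p$ is needed beyond which of them are nonempty. Write the composition factors of a uniserial module as a word, from top to socle, and let $L$ be the set of all these words. Then $K\Gamma/I$ has finite uniserial type if and only if $\Gamma$ has no double arrows and the following holds:

**(Del₀)** *If $acb$ and $ab$ belong to $L$, then $ab$ is a prefix or a suffix of $acb$.*

In the absence of double arrows, (N) is the case where $ab$ has two letters.

Section 2 prepares the proof. In Section 3 we establish the criterion for all Artin algebras, without any splitting or separability hypothesis, and extend Bongartz's uniqueness theorem to that generality. We also determine which sets $L$ occur.

In Section 4 we return to split algebras. We reduce the problem to monomial algebras, parametrize the minimal infinite families, and give a polynomial algorithm. We also show that finiteness for one isolated composition series cannot be read off from $L$.

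In Section 5 we show that, in finite uniserial type over an infinite field, the number of uniserial modules of length $k$ is at most $c(n)k$, where $n$ is the number of simple modules.

### Setting and prerequisites

Throughout, $\Lambda$ is an Artin algebra with radical $J$ over a commutative local artinian ring $(R,\mathfrak m)$, and $K=R/\mathfrak m$. Every Artin algebra is a finite product of such algebras. If $K$ is finite, then $\Lambda$ is a finite ring and trivially has finite uniserial type. We write $\ell$ for length over $R$ and $\dim$ for dimension over $K$.

The simple left modules $S_x$ are indexed by *letters* $x$. The *series* of a nonzero uniserial module $U$ is the word $x_0\cdots x_l$ with $J^iU/J^{i+1}U\cong S_{x_i}$. Let $L$ be the set of all such series. A *segment* of a word is a nonempty block of consecutive letters. Segments of words in $L$ lie in $L$.

We call $w\in L$ *definite* if there is only one uniserial module with series $w$, up to isomorphism. We then denote this module by $U_w$.

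The *weight* of a letter is $d(x)=\dim\operatorname{End}(S_x)$. The weight $d(w)$ of a nonempty word is the **minimum** of the weights of its letters. An *arch* is a word $xzy$, where $x,y$ are letters and every letter of $z$ has weight greater than $\max(d(x),d(y))$. Here $z$ may be empty, so all two-letter words are arches. For split algebras there are no others.

Finally, for a nonzero uniserial module $Y$, put
$$r(x,Y)=\operatorname{rank}_K\bigl(\operatorname{Ext}^1(S_x,Y)\longrightarrow\operatorname{Ext}^1(S_x,Y/JY)\bigr).$$

## 2. Extending a uniserial module by a simple top

Fix $S=S_x$ and a nonzero uniserial module $Y$. Put
$$E=\operatorname{End}(Y),\quad \mathfrak r=\operatorname{rad}E,\quad F=E/\mathfrak r,\quad D=\operatorname{End}(S),\quad X=\operatorname{Ext}^1(S,Y).$$
Then $X$ is an $E$-$D$-bimodule killed by $\mathfrak m$. Let $X_0$ be the kernel of $X\to\operatorname{Ext}^1(S,Y/JY)$. It is a sub-bimodule of codimension $r(x,Y)$ and contains $\mathfrak rX$. The group $G=E^\times\times D^\times$ acts on $X$ by $(e,\delta)\cdot\eta=e\eta\delta^{-1}$.

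**Lemma 2.1.** *The middle term $U$ of $\eta\in X$ is uniserial if and only if $\eta\notin X_0$. The $G$-orbits on $X\setminus X_0$ correspond bijectively to the isomorphism classes of uniserial modules with top $S$ and radical isomorphic to $Y$.*

*Proof.* The module $U$ is uniserial exactly when $JU=Y$, that is, when $U/JY$ is not semisimple. This means $\eta\notin X_0$. The second assertion holds because isomorphisms preserve radicals. ∎

**Lemma 2.2.** *Let $\eta\in X\setminus X_0$ have middle term $U$, and put $f=\dim F$ and $g=\dim D$. The following are equivalent:*

(a) *$G$ is transitive on $X\setminus X_0$.*

(b) *$r(x,Y)=\max(f,g)$ and $X_0=\mathfrak r\eta$.*

*If $K$ is infinite, they are also equivalent to:*

(c) *$G$ has finitely many orbits on $X\setminus X_0$.*

*When (b) holds, $\operatorname{End}(U)/\operatorname{rad}\operatorname{End}(U)$ has dimension $\min(f,g)$.*

*Proof.* We may replace $E$ by the $K$-algebra $E/\mathfrak mE$. Put $M=X/X_0$. If (b) holds, then $M$ is one-dimensional over $F$ or over $D$, so $G$ is transitive on $M\setminus\{0\}$. Moreover $(1+\mathfrak r)\eta=\eta+X_0$. This gives (a).

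Now assume either that $K$ is infinite and (c) holds, or that $K$ is finite and (a) holds. We prove (b). For infinite $K$ we use the usual parameter count. The image of a rational map $K^j\dashrightarrow K^m$ with $j<m$ lies in a hypersurface, so finitely many such images cover neither $K^m$ nor $K^m\setminus\{0\}$.

The orbit of $0\ne\mu\in M$ consists of the elements $\varphi\mu\delta$ with $\varphi\in F^\times$ and $\delta\in D^\times$. By moving a scalar from $\varphi$ to $\delta$, we may make one coordinate of $\varphi$ equal to $1$. Hence $\dim M<f+g$ if $K$ is infinite. For finite $K$, the same inequality follows from $|M|-1\le(|F|-1)(|D|-1)$. As $\dim M$ is a positive multiple of $\max(f,g)$, it equals $\max(f,g)$.

Let $\bar\eta$ be the image of $\eta$ in $M$, and put
$$C=\{(\varphi,\delta)\in F\times D:\ \varphi\bar\eta=\bar\eta\delta\}.$$
This is a subalgebra which embeds in both factors, so it is a division algebra. The map $(\varphi,\delta)\mapsto\varphi\bar\eta-\bar\eta\delta$ is onto $M$, whence $\dim C=\min(f,g)$.

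The stabilizer $H\subseteq G$ of $\bar\eta$ is the preimage of $C^\times$. Two elements of $\eta+X_0$ in the same $G$-orbit lie in the same $H$-orbit. The $E$-submodule $T=\mathfrak r\eta+\mathfrak rX_0$ of $X_0$ is $H$-stable, because $\eta\delta^{-1}\in e^{-1}\eta+X_0$ for $(e,\delta)\in H$. So $H$ acts on the affine space $A=(\eta+X_0)/T$. The subgroup $(1+\mathfrak r)\times1$ acts trivially on $A$, and so do the diagonal scalars.

Thus $C^\times/K^\times$ acts on $A$. If $K$ is infinite, there are finitely many orbits, each covered by finitely many rational images of $K^{\dim C-1}$. If $K$ is finite, the action is transitive and $|A|<|C|$. In both cases
$$\dim X_0/T<\dim C\le f.$$
But $X_0/T$ is a vector space over $F$, so it is zero. Nakayama's lemma now gives $X_0=\mathfrak r\eta$.

Finally, the action on the top identifies $\operatorname{End}(U)/\operatorname{rad}\operatorname{End}(U)$ with $\{\delta\in D:\eta\delta\in E\eta\}$. Since $X_0\subseteq E\eta$, this is the image of $C$ in $D$. ∎

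The next lemma computes the failure of the equality $X_0=\mathfrak r\eta$. Let $v$ be the series of $Y$ and put $w=xv$. For a nonempty suffix $b$ of $v$, let $Y_b\subseteq Y$ be the submodule with series $b$. For $b\neq v$, put $\pi(b)=1$ if $xb$ is a prefix of $w$, and $\sigma(b)=1$ if $xb$ is a suffix of $w$. Otherwise these numbers are $0$.

**Lemma 2.3.** *Let $\eta\in X\setminus X_0$. Suppose that every proper segment $u$ of $w$ is definite, and that $\operatorname{End}(U_u)/\operatorname{rad}\operatorname{End}(U_u)$ has dimension $d(u)$. Then*
$$\dim X_0/\mathfrak r\eta=\sum_b\Delta(b),$$
*where $b$ runs through the nonempty proper suffixes of $v$ and*
$$\Delta(b)=r(x,Y_b)-\sigma(b)d(x)-\pi(b)d(b)+\pi(b)\sigma(b)d(xb).$$

*Proof.* All sums over $b$ have the stated range. Put $\chi(Z)=\dim\operatorname{Ext}^1(S,Z)-\dim\operatorname{Hom}(S,Z)$. For a nonzero submodule $Z\subseteq Y$, the long exact sequence of $0\to JZ\to Z\to Z/JZ\to0$ gives
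$$\chi(Z)-\chi(JZ)=r(x,Z)-\dim\operatorname{Hom}(S,Z/JZ).$$
Sum this over all $Z$. The last terms contribute $d(x)$ for each occurrence of $x$ in $v$. An occurrence in the final position accounts for $\operatorname{Hom}(S,Y)$, and the other occurrences correspond to the $b$ with $\sigma(b)=1$. Since $\dim X_0=\dim X-r(x,Y)$, we obtain
$$\dim X_0=\sum_b\bigl(r(x,Y_b)-\sigma(b)d(x)\bigr).\tag{1}$$

Let $U$ be the middle term of $\eta$, and let $Z$ now be $U$ or $Y$. Let $j\geq 1$ be smaller than the composition length of $Z$. The endomorphisms of $Z$ with image of composition length at most $j$ are the homomorphisms from $Z/J^jZ$ to the submodule of composition length $j$. Those with smaller image are the non-isomorphisms among them. If the prefix and the suffix of length $j$ of the series of $Z$ differ, there are no isomorphisms. If both equal $u$, then both modules are isomorphic to $U_u$, and the quotient by the non-isomorphisms has dimension $d(u)$.

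Hence $\ell(\operatorname{rad}\operatorname{End}Z)$ is the sum of $d(u)$ over the nonempty words $u$ that are both proper prefixes and proper suffixes of the series of $Z$. Explicitly,
$$\ell(\mathfrak r)=\sum_b\pi(b)d(b),\qquad \ell(\operatorname{rad}\operatorname{End}U)=\dim\operatorname{Hom}(S,Y)+\sum_b\pi(b)\sigma(b)d(xb).$$
In the second formula, the first term accounts for $u=x$.

Now consider the exact sequence
$$0\to\operatorname{Hom}(S,Y)\to\operatorname{Hom}(U,Y)\to E\xrightarrow{\ e\mapsto e\eta\ }X.$$
Here $\operatorname{Hom}(U,Y)=\operatorname{rad}\operatorname{End}U$. The kernel of the last map lies in $\mathfrak r$, because $\eta\ne0$. Therefore
$$\dim\mathfrak r\eta=\sum_b\bigl(\pi(b)d(b)-\pi(b)\sigma(b)d(xb)\bigr).\tag{2}$$
Subtract (2) from (1). ∎

## 3. Artin algebras of finite uniserial type

For $w\in L$ we consider a deletion condition and a rank condition.

**(Del, $w$)** *Whenever $w=acb$ with $a,b,c$ nonempty and $ab\in L$, either $ab$ is a prefix of $w$ and $d(a)\le d(b)$, or $ab$ is a suffix of $w$ and $d(a)\ge d(b)$.*

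**(Rk, $w$)** *If $w=xzy$ is an arch, then $r(x,Y)\le\max(d(x),d(y))$ for some uniserial module $Y$ with series $zy$.*

**Theorem 3.1.** *The following are equivalent:*

(1) *Every uniserial $\Lambda$-module is determined up to isomorphism by its series.*

(2) *Conditions* (Del, $w$) *and* (Rk, $w$) *hold for all $w\in L$.*

*If $K$ is infinite, they are also equivalent to:*

(3) *$\Lambda$ has finite uniserial type.*

Since $L$ is finite, this follows from a more precise statement about a single word.

**Theorem 3.2.** *For $w\in L$, the following are equivalent:*

(1) *Every segment of $w$ is definite.*

(2) *Conditions* (Del, $u$) *and* (Rk, $u$) *hold for every segment $u$ of $w$.*

*If $K$ is infinite, they are also equivalent to:*

(3) *Every segment of $w$ is the series of only finitely many uniserial modules, up to isomorphism.*

*Proof.* We use induction on the length of $w$. At the same time we prove that (1) implies:

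(α) $\operatorname{End}(U_w)/\operatorname{rad}\operatorname{End}(U_w)$ has dimension $d(w)$.

(β) If $w=xv$ with $x$ a letter and $v$ nonempty, then $r(x,U_v)=\max(d(x),d(v))$.

Everything is clear for a single letter, so let $w=xv$ with $v$ nonempty. Each of (1), (2), (3) passes to segments. By induction we may therefore assume that all proper segments of $w$ are definite and satisfy (Del), (Rk), (α) and (β).

Apply Section 2 to $Y=U_v$, and choose $\eta\in X\setminus X_0$. Here $f=d(v)$ and $g=d(x)$. By Lemmas 2.1 and 2.2, condition (1) holds if and only if $w$ satisfies (β) and $X_0=\mathfrak r\eta$. The same is true of (3) when $K$ is infinite, and these conditions imply (α) for $w$. It remains to prove two claims.

*Claim 1: (β) for $w$ is equivalent to* (Rk, $w$).

The space $X/X_0$ is a nonzero vector space over both $F$ and $D$, so $r(x,Y)\ge\max(d(x),d(v))$. Write $v=zy$ with $y$ a letter. If $w$ is an arch, then $d(v)=d(y)$ and the claim follows.

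If $w$ is not an arch, then (Rk, $w$) is vacuous, and we must show that (β) holds. In this case $z$ is nonempty and $d(z)\le\max(d(x),d(y))$. It follows that $\max(d(x),d(z))=\max(d(x),d(v))$. The map $Y\to Y/JY$ factors through $Y/\operatorname{soc}Y\cong U_z$. Using (β) for the proper segment $xz$, we get
$$r(x,Y)\le r(x,U_z)=\max(d(x),d(z))=\max(d(x),d(v)).$$

*Claim 2: $X_0=\mathfrak r\eta$ is equivalent to* (Del, $w$).

We evaluate the terms of Lemma 2.3. By Lemma 2.1 and the definiteness of $b$, we have $r(x,Y_b)>0$ exactly when $xb\in L$. If $xb\notin L$, then also $\pi(b)=\sigma(b)=0$, so $\Delta(b)=0$. If $\pi(b)$ or $\sigma(b)$ is $1$, then $xb$ is a proper segment of $w$, and (β) gives $r(x,Y_b)=\max(d(x),d(b))$. Since $d(xb)=\min(d(x),d(b))$, the values for $xb\in L$ are as follows.

| Position of $xb$ in $w$ | $\Delta(b)$ |
|---|---|
| neither prefix nor suffix | $r(x,Y_b)>0$ |
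| prefix only | $\max(d(x),d(b))-d(b)$ |
| suffix only | $\max(d(x),d(b))-d(x)$ |
| both | $0$ |

All terms are nonnegative. They all vanish exactly when (Del, $w$) holds for the factorizations with $a=x$.

We show that this special case implies the full condition. Let $w=acb$ with $ab\in L$, where $a=xa'$ and $a',b,c$ are nonempty. Then $a'b\in L$, and we may apply (Del, $v$) to $v=a'cb$. If $a'b$ is a prefix of $v$ and $d(a')\le d(b)$, then $ab$ is a prefix of $w$ and $d(a)\le d(b)$, as required.

Otherwise $a'b$ is a proper suffix of $v$ and $d(a')\ge d(b)$, so that $d(a'b)=d(b)$. Apply the special case with $a'b$ in place of $b$. Either $ab$ is a prefix of $w$ and $d(x)\le d(b)$, or $ab$ is a suffix of $w$ and $d(x)\ge d(b)$. In the first case $d(a)\le d(b)$, and in the second $d(a)\ge d(b)$. ∎

**Corollary 3.3.** *The cardinality of $L$ is at most the length of $\Lambda$ as a $\Lambda$-$\Lambda$-bimodule. Hence, for infinite $K$, the number of isomorphism classes of nonzero uniserial modules is either infinite or at most this length.*

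*Proof.* Choose primitive idempotents $e_x$ with $e_xS_x\ne0$. For $w=x_0\cdots x_l$ put $P_w=e_{x_l}Je_{x_{l-1}}\cdots Je_{x_0}$. Let $U$ be uniserial of composition length at most $l+1$. Following the radical layers of $U$ shows that $P_wU\neq0$ exactly when $U$ has series $w$.

List $L$ as $w_1,\dots,w_t$ in order of nondecreasing length, and choose $U_i$ with series $w_i$. Then $P_{w_i}$ annihilates $U_1,\dots,U_{i-1}$ but not $U_i$. So the ideals $\operatorname{ann}(U_1\oplus\dots\oplus U_i)$, $0\le i\le t$, are strictly decreasing. The second assertion follows from Theorem 3.1. ∎

The bound on $|L|$ is attained by every monomial algebra without double arrows. We next show that, apart from an evident divisibility, the deletion condition is the only restriction on the data $(L,d)$.

**Proposition 3.4.** *Let $L$ be a finite nonempty set of nonempty words, closed under segments, whose letters carry positive integer weights $d(x)$. The following are equivalent:*

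(1) *$(L,d)$ comes from an Artin algebra of finite uniserial type with $K$ infinite.*

(2) *$(L,d)$ comes from a finite dimensional $\mathbb Q$-algebra of finite uniserial type.*

(3) *Every $w\in L$ satisfies* (Del, $w$), *and $d(w)$ divides the weight of each letter of $w$.*

*Proof.* Clearly (2) implies (1). Assume (1). The division ring $\operatorname{End}(U_w)/\operatorname{rad}\operatorname{End}(U_w)$ embeds in the endomorphism ring of each radical layer of $U_w$. So (3) follows from Theorem 3.1 and (α).

Assume (3). Choose a cyclic Galois extension of $\mathbb Q$ whose degree is divisible by all the weights, and let $F_x$ be its subfield of degree $d(x)$. For a two-letter word $xy\in L$, one of $F_x,F_y$ contains the other. Let $M_{xy}$ be the larger one, viewed as an $F_y$-$F_x$-bimodule. Put $M_{xy}=0$ if $xy\notin L$. Let $T$ be the tensor algebra of $\bigoplus M_{xy}$ over $\prod F_x$. It is the direct sum of the spaces
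$$T_w=M_{x_{l-1}x_l}\otimes\dots\otimes M_{x_0x_1},\qquad w=x_0\cdots x_l,$$
where $T_x=F_x$ for a letter $x$.

For $w\in L$, make $W_w=\bigoplus_iF_{x_i}$ into a $T$-module as follows. An element $m\in M_{x_ix_{i+1}}$ sends $t$ in the $i$-th summand to the trace of $mt$ in the next summand $F_{x_{i+1}}$. The other bimodules kill the $i$-th summand, and all of them kill the last one. Since trace forms are nondegenerate, $W_w$ is uniserial with series $w$.

Let $\Lambda=T/\operatorname{ann}\bigl(\bigoplus_{w\in L}W_w\bigr)$. This algebra is finite dimensional, and $\Lambda/J=\prod F_x$. The action of $T_w$ on $W_{w'}$ is zero unless $w$ is a segment of $w'$. In that case it consists of one copy of the action on $W_w$ for each occurrence of $w$ in $w'$. Since $T_w$ acts nontrivially on any uniserial module with series $w$, the set of series of $\Lambda$ is exactly $L$. Moreover, for $w\in L$, an element of $T_w$ which kills $W_w$ is zero in $\Lambda$.

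It remains to check (Rk, $w$) for an arch $w=xv=x_0\cdots x_l$ with last letter $y$. Let $F'\subseteq F''$ be the fields $F_x,F_y$ in increasing order, and take $Y=W_v$. The image of $\xi\in\operatorname{Ext}^1_\Lambda(S_x,Y)$ in $\operatorname{Ext}^1_\Lambda(S_x,Y/JY)$ is given by an $F_{x_1}$-linear map $h:M_{xx_1}\to F_{x_1}$. The space $T_w$ acts on the middle term of $\xi$, from the factor $S_x$ to $\operatorname{soc}Y$, by
$$\rho_\xi(m_l\otimes\dots\otimes m_1)(t)=m_l\cdots m_2\cdot h(m_1t).$$
Here $\rho_\xi$ depends linearly and injectively on $h$.

Every $F_{x_i}$ contains $F'$, so $\rho_\xi$ is a bimodule map $T_w\to\operatorname{Hom}_{F'}(F_x,F_y)$. The target is one-dimensional over $F''$. If $\eta$ is the class of $W_w$, then $\rho_\eta\neq0$, and every $\rho_\xi$ vanishes on $\ker\rho_\eta$ because that kernel is zero in $\Lambda$. Thus each $\rho_\xi$ is an $F''$-multiple of $\rho_\eta$, and
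$$r(x,Y)\le[F'':\mathbb Q]=\max(d(x),d(y)).$$
Theorem 3.1 now gives (2). ∎

**Example 3.5.** The rank condition cannot be restricted to two-letter words. Let $L$ consist of the segments of $123$, with weights $1,2,1$, and form $T$ and $\Lambda$ as above. These algebras have the same data $(L,d)$ and agree modulo the squares of their radicals. The algebra $\Lambda$ has finite uniserial type. The algebra $T$ is hereditary, so over $T$ every uniserial $Y$ with series $23$ has
$$r(1,Y)=\dim\operatorname{Ext}^1_T(S_1,S_2)=2.$$
Thus (Rk, $123$) fails, and $T$ has infinite uniserial type.

## 4. Split algebras

In this section $\Lambda=K\Gamma/I$, where $I$ is admissible and $K$ is infinite. As in [6], a *mast* is a path of some length $l$ which acts nontrivially on a uniserial module of length $l+1$. The words in $L$ are the vertex sequences of the masts. Subpaths of masts are masts. Let $\Lambda^{\mathrm{mon}}$ be the quotient of $K\Gamma$ by the paths which are not masts of $\Lambda$.

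**Theorem 4.1.** *The following are equivalent:*

(1) *$\Lambda$ has finite uniserial type.*

(2) *$\Gamma$ has no double arrows, and $L$ satisfies* (Del₀).

(3) *The monomial algebra $\Lambda^{\mathrm{mon}}$ has finite uniserial type.*

*Proof.* All weights are $1$. So the conditions (Rk, $w$) say that $\dim\operatorname{Ext}^1(S_x,S_y)\le1$ for all $x,y$, and the conditions (Del, $w$) amount to (Del₀). Hence (1) and (2) are equivalent by Theorem 3.1.

The masts of a monomial algebra are its nonzero paths [6, Observation 6.1]. Thus $\Lambda$ and $\Lambda^{\mathrm{mon}}$ have the same quiver and the same set $L$, and (2) is equivalent to (3). ∎

**Remark 4.2.** Suppose that $\Gamma$ has no double arrows and that $I$ is generated by relations which are homogeneous for path length. Then $\Lambda^{\mathrm{mon}}$ is the quotient of $K\Gamma$ by all paths occurring in these relations. Indeed, a uniserial module with mast $q$ is killed by every other path of the same length, so no mast occurs in a relation. Conversely, the quotient just described is a monomial factor algebra of $\Lambda$, so its nonzero paths are masts of $\Lambda$. In this case Theorem 4.1 can be checked by inspection of the relations, and the values of their nonzero coefficients are irrelevant.

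At a minimal word where (Del₀) fails, the number of failures is the number of parameters.

**Proposition 4.3.** *Suppose that $\Gamma$ has no double arrows and that all proper segments of $w=xv\in L$ are definite, where $v$ is nonempty. Let $B$ be the set of nonempty proper suffixes $b$ of $v$ such that $xb$ lies in $L$ but is neither a prefix nor a suffix of $w$. Then $\operatorname{Ext}^1(S_x,U_v)$ contains an affine subspace of dimension $|B|$ whose middle terms represent each uniserial module with series $w$ exactly once.*

*Proof.* Use the notation of Section 2 with $Y=U_v$. All ranks $r(x,Y_b)$ are at most $1$. For each nonempty proper suffix $b$ of $v$ with $xb\in L$, choose $\eta_b\in\operatorname{Ext}^1(S,Y_b)$ with uniserial middle term. By the long exact sequences in Lemma 2.3, the images of the $\eta_b$ span $X_0$, whatever the choices. Fix the choices for $b\in B$, and let $Q$ be the span of their images.

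Let $\xi\in X\setminus X_0$. If $xb$ is a suffix of $w$, take for $\eta_b$ the class of $Y_{xb}$. Its image in $X$ is zero. If $xb$ is a prefix but not a suffix, take the pushout of $\xi$ along an epimorphism $Y\to Y_b$. Its image lies in $\mathfrak r\xi$. Hence $X_0=Q+\mathfrak r\xi$. By Lemma 2.3 and the table in Section 3, $\mathfrak r\xi$ has codimension $|B|$ in $X_0$. So the sum is direct, and $\dim Q=|B|$.

Fix $\eta\in X\setminus X_0$. Every $G$-orbit in $X\setminus X_0$ meets $\eta+X_0$ in a set of the form $\xi+\mathfrak r\xi$. It therefore meets $\eta+Q$ in exactly one point. ∎

**Example 4.4.** Theorem 3.2 concerns a word together with its segments. For a word by itself, no criterion in terms of $\Gamma$ and $L$ exists, even under condition (N).

Let $\Gamma$ be $0\to1\to2\to3\to4$, with loops $\beta$ at $1$ and $\gamma$ at $3$. Let $q,q'$ be the paths with vertex sequences $012334$ and $011234$. Put
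$$\Lambda_1=K\Gamma/\langle\beta^2,\gamma^2,q-q'\rangle,\qquad\Lambda_2=K\Gamma/\langle\beta^2,\gamma^2,q,q'\rangle.$$
Both algebras satisfy (N), and they have the same masts by Remark 4.2.

Consider a uniserial module over $K\Gamma/\langle\beta^2,\gamma^2\rangle$ with series $w=0112334$. Let $m_0,\dots,m_6$ be the basis obtained by applying the arrows of the mast successively to a top element $m_0$. The arrow $1\to2$ sends $m_1$ to some $sm_3$, and the arrow $3\to4$ sends $m_4$ to some $tm_6$. All pairs $(s,t)\in K^2$ occur. They are complete invariants, because $m_0$ is unique up to a scalar. We have $qm_0=sm_6$ and $q'm_0=tm_6$. So $w$ is the series of infinitely many uniserial $\Lambda_1$-modules, but of exactly one uniserial $\Lambda_2$-module.

**Algorithm 4.5.** Let $\Lambda$ be given by its multiplication table, in a basis consisting of the vertices and a basis of $J$. First check that $\Gamma$ has no double arrows; if it has, the type is infinite. Then start from the simple modules, and suppose that the words of $L$ of length at most $k$ are known to be definite and that their modules have been constructed.

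- For each $v\in L$ of length $k$ and each letter $x$, decide whether some homomorphism $Je_x\to U_v$ has image outside $JU_v$. This is a linear problem. Such a map exists exactly when $xv\in L$, and the pushout along $Je_x\subseteq\Lambda e_x$ is then a uniserial module with series $xv$.
- Test (Del, $w$) for each new word $w$. Only shorter words are involved. If a test fails, the type is infinite. Otherwise the new words are definite, by Theorem 3.2.
- If no new word appears, the type is finite.

By Corollary 3.3, at most $\dim\Lambda$ words are ever produced. Hence finite uniserial type is decided with a number of field operations polynomial in $\dim\Lambda$.

## 5. The shape of the composition series

The possible uniserial modules of length at most $6$ are described in [6, Section 7]. We finish with bounds that are independent of the Loewy length. Let $\Lambda$ again be an Artin algebra. A word has *period* $p$ if any two of its letters at distance $p$ agree.

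**Theorem 5.1.** *For each $n$ there is a constant $c(n)$ with the following property. Suppose that $K$ is infinite and that $\Lambda$ has $n$ simple modules and finite uniserial type. Then:*

(a) *Every word in $L$ is a concatenation of at most $c(n)$ words, each having a period at most $c(n)$.*

(b) *For each $k\geq1$, there are at most $c(n)k$ uniserial modules of composition length $k$, up to isomorphism.*

The order of growth in (b) is optimal. Take the quiver $1\to2\to3$ with loops at $1$ and $3$, modulo all paths of some large length. Its words are the segments of the words $1^i\,2\,3^j$, up to a bound on the length. They satisfy (Del₀), and for each $k$ within the bound, $k$ of them have length $k$ and contain the letter $2$.

By Theorem 3.1, it suffices to prove the corresponding assertions for a set of words closed under segments and satisfying (Del₀). We use the following special case of that condition, in which $x,y$ are letters.

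(∗) *If $xuy$ and $xzy$ lie in the set, and $u$ is a proper prefix and a proper suffix of $z$, then $uy$ is a prefix of $z$ or $xu$ is a suffix of $z$.*

Call a word *admissible* if its set of segments satisfies (Del₀). A *cube* is a word $ttt$ with $t$ nonempty. The count in the next proof is Cassaigne's formula for the second difference of the complexity function [4].

**Lemma 5.2.** *There is $h=h(n)$ such that every admissible word of length at least $h$ on $n$ letters contains a cube.*

*Proof.* Otherwise compactness gives a two-sided infinite word whose segments are admissible and contain no cube. Passing to a minimal subshift of its orbit closure, we may assume that each segment recurs arbitrarily far to the right. The set $\mathcal M$ of its segments satisfies (Del₀).

For $u\in\mathcal M$, form a bipartite graph. Its left vertices are the letters $x$ with $xu\in\mathcal M$, its right vertices are the letters $y$ with $uy\in\mathcal M$, and its edges are the words $xuy\in\mathcal M$.

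Suppose that this graph has a path with three edges $xuy'$, $xuy$, $x'uy$, where $x\ne x'$ and $y\ne y'$. An occurrence of $xuy'$ and a much later occurrence of $x'uy$ span a segment $xzy$ in which $z$ begins with $uy'$ and ends with $x'u$. This contradicts (∗). So the graph is a disjoint union of stars, say $s(u)\ge1$ of them.

Let $P(k)$ be the number of words of length $k$ in $\mathcal M$. Counting edges and vertices gives
$$P(k+2)-2P(k+1)+P(k)=\sum_{|u|=k}(1-s(u))\le0.$$
The nonnegative integers $P(k+1)-P(k)$ are therefore eventually constant. Hence $s(u)=1$ for all long $u$.

Now take two occurrences of a long segment, and extend them in both directions for as long as they agree. This process stops, since there are no cubes. We obtain segments $xuy$ and $x'uy'$ with $x\neq x'$ and $y\ne y'$. These are two disjoint edges, which cannot lie in one star. ∎

A *run* in a word $w$ is an interval of at least $3p$ positions on which $w$ has least period $p$, and which is maximal among the intervals with period $p$. Its *root* is the word formed by its first $p$ letters, up to cyclic rotation.

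The theorem of Fine and Wilf [5] implies that a word of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$. Consequently, each occurrence of a cube $ttt$, with $t$ not a proper power, lies in a run with root $t$. Also, distinct runs with least periods $p,q$ share fewer than $p+q$ positions. If $p=q$, they share fewer than $p$ positions, by maximality.

**Lemma 5.3.** *In an admissible word, distinct runs have distinct roots, and every run has least period less than $h$.*

*Proof.* Suppose that two runs $[i,j]$ and $[i',j']$, with $i<i'$, have the same root, of length $p$. For a suitable $m$ with $p\le m<2p$, the last $m$ letters of the first run and the first $m$ letters of the second form the same word $u$. The first of these occurrences starts before the second, because the runs share fewer than $p$ positions.

Let $z$ be the segment spanned by the two occurrences. Let $x$ be the letter preceding $z$, which lies in the first run, and let $y$ be the letter following $z$, which lies in the second. Then $xuy$ has period $p$ and length at most $2p+1$, so it occurs in the first run. By (∗), either the first run extends to the right or the second extends to the left. Both are impossible.

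Now suppose that a run has least period $p\ge h$. Its first $p$ letters contain a cube $ttt$ with $t$ not a proper power, and this cube recurs $p$ positions later. By the first part, both occurrences lie in a single run, of least period $|t|<p$. The two runs share at least $p+3|t|$ positions, a contradiction. ∎

*Proof of Theorem 5.1.* Here "bounded" means bounded in terms of $n$. Let $w\in L$. By Lemma 5.3, $w$ has a bounded number of runs. By Lemma 5.2, any $h$ consecutive positions meet a run.

Call a run *long* if it has at least $4h$ positions. Then only a bounded number of positions lie outside the long runs. Two long runs share fewer than $2h$ positions, so we can list them as $\rho_1,\dots,\rho_s$ with strictly increasing left ends and strictly increasing right ends. This proves (a).

For (b), attach the following record to $w$:

- for each $\rho_i$, its least period $p_i$, its first $p_i$ letters, its length modulo $p_i$, and the letters adjacent to it;
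- the words before $\rho_1$ and after $\rho_s$;
- for consecutive long runs, the word between them or the size of their overlap.

If $s=0$, record $w$ itself. The number of possible records is bounded, and $w$ is determined by its record and the lengths of the $\rho_i$.

For $1<i<s$, the run $\rho_i$ has adjacent letters $x,y$ on both sides. Suppose that two words of $L$ have the same record but different lengths of $\rho_i$. Then $L$ contains words $xuy$ and $xzy$, where $z$ has period $p_i$ and $u$ is a proper prefix and a proper suffix of $z$. By maximality of the shorter run, neither $xu$ nor $uy$ has period $p_i$. This contradicts (∗).

So a word of length $k$ in $L$ is determined by its record and the length of $\rho_1$. Since each word in $L$ is definite, (b) follows. ∎

## References

1. M. Auslander, I. Reiten and S. O. Smalø, *Representation Theory of Artin Algebras*, Cambridge Studies in Advanced Mathematics 36, Cambridge University Press, 1995.
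2. K. Bongartz, *A note on algebras of finite uniserial type*, J. Algebra 188 (1997), 513–515.
3. K. Bongartz and B. Huisgen-Zimmermann, *Varieties of uniserial representations IV. Kinship to geometric quotients*, Trans. Amer. Math. Soc. 353 (2001), 2091–2113; arXiv:1407.2296.
4. J. Cassaigne, *Complexité et facteurs spéciaux*, Bull. Belg. Math. Soc. 4 (1997), 67–88.
5. N. J. Fine and H. S. Wilf, *Uniqueness theorems for periodic functions*, Proc. Amer. Math. Soc. 16 (1965), 109–114.
6. B. Huisgen-Zimmermann, *The geometry of uniserial representations of finite dimensional algebras III: Finite uniserial type*, Trans. Amer. Math. Soc. 348 (1996), 4775–4812; arXiv:1407.2385.
7. B. Huisgen-Zimmermann, *Analyzing the structure of representations via approximations*, arXiv:1407.2387.
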